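\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}
\title[Approximate Hermitian-Einstein structures]{A direct construction of approximate Hermitian-Einstein structures on semi-stable Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a bounded perturbation of the Hermitian-Einstein equation, we give a short proof of Li and Zhang's theorem that semi-stable Higgs bundles over compact K\"ahler manifolds carry approximate Hermitian-Einstein structures. The proof needs no heat flow, no Donaldson functional, and no appeal to the Uhlenbeck-Yau regularity theorem for weakly holomorphic sub-bundles.
\end{abstract}

\maketitle

\section{Introduction}

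Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ and volume $V$, and let $(E,\theta)$ be a Higgs bundle of rank $r$ on $M$. Thus $E$ is a holomorphic vector bundle and $\theta$ is a holomorphic $\End(E)$-valued $1$-form with $\theta\wedge\theta=0$. The slope of a torsion-free coherent sheaf $\mathcal S$ is
\[
\mu(\mathcal S)=\frac{1}{\operatorname{rank}\mathcal S}\int_M c_1(\mathcal S)\wedge\frac{\omega^{n-1}}{(n-1)!}.
\]
Semi-stability means that $\mu(\mathcal S)\le\mu(E)$ for all $\theta$-invariant coherent sub-sheaves $\mathcal S\subset E$ with $0<\operatorname{rank}\mathcal S<r$. For a Hermitian metric $H$ with Chern curvature $F_H$, put
\[
\Phi(H)=\ii\Lambda_\omega\bigl(F_H+[\theta,\theta^{*H}]\bigr)-\lambda,
\qquad \lambda=\frac{2\pi\mu(E)}{V},
\]
where scalars stand for multiples of the identity. The metric is Hermitian-Einstein if $\Phi(H)=0$.

Stable bundles have such metrics, by Donaldson (\cite{D1}, \cite{D2}) and Uhlenbeck and Yau (\cite{UY}) when $\theta=0$, and by Hitchin (\cite{Hi}) and Simpson (\cite{Si}) in general. For semi-stable bundles one can only hope to make $\Phi(H)$ small. With $\theta=0$ this was achieved by Kobayashi (\cite{Ko}) on projective manifolds and by Jacob (\cite{Ja}) on K\"ahler manifolds. Cardona (\cite{Ca}) treated Higgs bundles on curves. The general result, which we reprove here, is due to Li and Zhang (\cite{LZ}).

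\medskip

{\bf Theorem 1.} {\it Let $(E,\theta)$ be a semi-stable Higgs bundle over a compact K\"ahler manifold $(M,\omega)$. For every $\epsilon>0$, some smooth Hermitian metric $H$ on $E$ satisfies $\max_M|\Phi(H)|_H<\epsilon$.}

\medskip

Li and Zhang follow Donaldson's heat flow, using its long time existence, the Donaldson functional and Simpson's blow-up analysis. Later proofs are elliptic and also cover Gauduchon manifolds. Write $h=K^{-1}H$, where $K$ is a fixed metric. Nie and Zhang (\cite{NZ}) quote the solvability of the Uhlenbeck-Yau equation $\Phi(H)=-t\log h$ and apply Simpson's analysis as $t\to0$. Wang, Yang and Yau (\cite{WYY}) solve $\Phi(H)=t(h^{-1}-1)$ by a comparison principle, a Calabi type estimate and the Uhlenbeck-Yau construction of a destabilizing sheaf, and then bound $h^{-1}$ as $t\to0$. They take $\theta=0$ and indicate the extension to Higgs bundles. Their proof is the closest to ours.

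We solve instead
\begin{equation}\label{eq}
\Phi(H)=t\,(1-h)(1+h)^{-1},\qquad h=K^{-1}H,\quad t>0.
\end{equation}
The proof is simpler than the earlier ones in three respects.

(1) The right hand side of (\ref{eq}) has its eigenvalues in $(-t,t)$. One solution with $t$ small proves the theorem, so there is no limit $t\to0$ to analyse.

(2) If solutions blow up, one integration by parts against a resolvent of $h$ gives a destabilizing projection $P$ of class $L^2_1$. This replaces the functional calculus in two variables, the constancy of eigenvalues and the filtration used in \cite{LZ} and \cite{NZ}.

(3) The deepest input of those proofs is the theorem of \cite{UY} that every weakly holomorphic $L^2_1$ projection comes from a coherent sheaf. We do not need it. The image of $P$ is almost parallel for the metrics which blow up, and so its first Chern form is closed. A local potential of this form and H\"ormander's theorem then give the sheaf.

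Several ideas are borrowed. The choice of $K$ which starts the continuity method, and the use of the kernel of a normalized limit of $h$, come from \cite{UY}. The contradiction at a critical value of the parameter follows the scheme of \cite{WYY}. Rescaling to get a gradient bound goes back to \cite{D1}. Producing meromorphic sections from a curvature current is the idea of Popovici's proof (\cite{Po}) of the regularity theorem. He works on curves, where closedness is automatic, and concludes by a Hartogs type theorem of Shiffman. Closedness also plays a central role in the regularity theory of weakly pseudoholomorphic maps (\cite{RT}, \cite{Cn}). To our knowledge, equation (\ref{eq}) and the proof of closedness in (3) are new.

Section 2 fixes notation, states the textbook results we use, and proves three lemmas on (\ref{eq}). Section 3 contains the proof of Theorem 1.

\section{Preliminaries and basic estimates}

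Functions are integrated against $\omega^n/n!$. Norms and adjoints refer to $K$ unless another metric is indicated. The endomorphism $h$ is defined by $H(u,v)=K(hu,v)$; it is positive and self-adjoint for both metrics. Also $\Phi(H)$ is $H$-self-adjoint, and $\int_M\tr\Phi(H)=0$.

Let $\nabla_H=\db+\partial_H+\theta+\theta^{*H}$ be the Hitchin-Simpson connection and $F_{H,\theta}$ its curvature, so that $\ii\Lambda_\omega F_{H,\theta}=\Phi(H)+\lambda$. On $\End(E)$ we have $\nabla_H=D''+D'_H$, where
\[
D''=\db+[\theta,\cdot\,],\qquad D'_H=\partial_H+[\theta^{*H},\cdot\,].
\]
If $\phi$ is $H$-self-adjoint, the two components of $D'_H\phi$ are, up to sign, the $H$-adjoints of those of $D''\phi$. As connections on $E$, $\nabla_H-\nabla_K=h^{-1}D'_Kh$. Together with the K\"ahler identity $\ii\Lambda_\omega D''=(D'_K)^*$ on $1$-forms, this gives
\begin{equation}\label{diff}
\Phi(H)-\Phi(K)=(D'_K)^*\bigl(h^{-1}D'_Kh\bigr).
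\end{equation}

Besides linear elliptic theory, Chern-Weil theory and the elementary properties of plurisubharmonic functions, we use the following facts.

\medskip

(A) {\it Mean value inequality} (\cite[Theorem 9.20]{GT}). If $u\ge0$ is smooth on $M$ and $\triangle u\ge-Cu$, then $\max_Mu\le C'\int_Mu$, where $C'$ depends only on $C$ and $(M,\omega)$.

(B) {\it H\"ormander's theorem} (\cite[Section 4.4]{Ho}). If $\psi\not\equiv-\infty$ is plurisubharmonic on a ball $B\subset\mathbb C^n$, there is a holomorphic function $u\not\equiv0$ on $B$ with $\int_B|u|^2e^{-\psi}<\infty$.

(C) {\it Degree formula} (\cite[Chapter V, \S8]{Ko}, \cite[Lemma 3.2]{Si}). Let $\mathcal S\subset E$ be a saturated $\theta$-invariant coherent sub-sheaf of rank $s>0$, and let $P$ be the orthogonal projection onto it, defined where $\mathcal S$ is a sub-bundle. Then
\[
2\pi s\,\bigl(\mu(\mathcal S)-\mu(E)\bigr)=\int_M\tr(P\Phi(K))-\|D''P\|_{L^2}^2 .
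\]

\medskip

{\bf Lemma 2.} {\it Let $H$ solve (\ref{eq}) with $t\le t_0$. For $\tau>0$ put
\[
q=(1+\tau h)^{-1},\qquad p=1-q,\qquad Y=q^{-1/2}(D''q)\,p^{-1/2}.
\]
Then
\begin{equation}\label{key}
\|Y\|_{L^2}^2=\int_M\tr\bigl(p\,(\Phi(H)-\Phi(K))\bigr).
\end{equation}
Moreover, with a constant $C$ independent of $H$, $t$ and $\tau$,
\begin{equation}\label{bounds}
\|Y\|_{L^2}+\|q\|_{L^2_1}\le C,\qquad \max_M\tr h\le C\int_M\tr h .
\end{equation}}

{\bf Proof.} Since $p=\tau hq$ and $D'_Kp=\tau q(D'_Kh)q$, we have
\[
h^{-1}D'_Kh=p^{-1}(D'_Kp)\,q^{-1}.
\]
Pairing (\ref{diff}) with $p$ shows that the right hand side of (\ref{key}) is $\|p^{-1/2}(D'_Kp)q^{-1/2}\|_{L^2}^2$. Taking adjoints gives (\ref{key}).

As $0<p<1$ and $-t_0<\Phi(H)<t_0$, the integral in (\ref{key}) is bounded. Also $|\partial_Kq|=|\db q|\le|D''q|\le|Y|$. This proves the first bound.

Next pair (\ref{diff}) with $\chi h$, for a smooth function $\chi\ge0$:
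\[
\int_M\chi\tr\bigl(h(\Phi(H)-\Phi(K))\bigr)
=\int_M\chi\,|h^{-1/2}D'_Kh|^2+\int_M\langle\partial\tr h,\partial\chi\rangle .
\]
Hence $\triangle\tr h\ge-C\tr h$, and (A) gives the second bound. \hfill$\Box$

\medskip

{\bf Lemma 3.} {\it The set of $t>0$ for which (\ref{eq}) has a smooth solution is open.}

\medskip

{\bf Proof.} The solutions are the zeros of the map
\[
H\longmapsto H\cdot\bigl(\Phi(H)+t-2t(1+h)^{-1}\bigr)
\]
from $C^{2,\alpha}$ metrics to $C^\alpha$ Hermitian forms. Apply (\ref{diff}) with a solution $H$ as the reference metric. The derivative of the map at $H$, in the direction $H\phi$ with $\phi=\phi^{*H}$, is then $H\cdot L\phi$, where
\[
L\phi=(D'_H)^{*H}D'_H\phi+2t\,h(1+h)^{-1}\,\phi\,(1+h)^{-1}.
\]
The two factors around $\phi$ are positive. So $L$ is elliptic, self-adjoint and strictly positive on $\End(E)$ with respect to $H$, and $L:C^{2,\alpha}\to C^\alpha$ is invertible. It is complex linear, and it preserves self-adjointness because the map takes Hermitian values. Hence it is also invertible on self-adjoint sections. The implicit function theorem and Schauder regularity finish the proof. \hfill$\Box$

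\medskip

{\bf Lemma 4.} {\it Let $H_j=Kh_j$ solve (\ref{eq}) with $t=t_j\to c>0$. If $h_j$ and $h_j^{-1}$ are uniformly bounded, then (\ref{eq}) has a smooth solution with $t=c$.}

\medskip

{\bf Proof.} In holomorphic coordinates and a holomorphic frame, (\ref{eq}) reads
\[
g^{a\bar b}\bigl(\partial_a\partial_{\bar b}H-\partial_{\bar b}H\,H^{-1}\partial_aH\bigr)=Q(z,t,H)
\]
with $Q$ smooth. It suffices to bound the first derivatives of $h_j$, since the $L^p$ and Schauder estimates then give a smoothly convergent subsequence.

Suppose that, along a subsequence, $\ell_j=\max_M|\db h_j|\to\infty$, the maximum being attained at $x_j\to x$. Take coordinates with $g_{a\bar b}(x)=\delta_{ab}$ and put $G_j(z)=H_j(x_j+z/\ell_j)$. Then $G_j$, $G_j^{-1}$ and $dG_j$ are uniformly bounded, while $|dG_j(0)|$ stays away from zero. By the interior $L^p$ estimates, a subsequence converges in $C^1_{loc}(\mathbb C^n)$. The limit $G$ is not constant, $G$ and $G^{-1}$ are bounded, and $G$ is a smooth solution of
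\[
\sum_a\partial_a\partial_{\bar a}G=\sum_a(\partial_aG)^*G^{-1}\partial_aG\ \ge0 .
\]

This equation makes the bounded function $\log\det G$ harmonic, hence constant. It also shows that the mean of $G$ over the ball $B(z,R)$ increases with $R$, to a matrix $A\ge G(z)$. As $G$ is bounded, $A$ does not depend on $z$. The means of $\tr(A-G)\ge0$ tend to zero, so $G(z_k)\to A$ for some sequence $z_k$. Thus $\det G=\det A$ and $0<G\le A$ everywhere. This forces $G=A$, a contradiction. \hfill$\Box$

\section{Proof of Theorem 1}

Take any metric $H_0$ and any $t_0>\max_M|\Phi(H_0)|_{H_0}$, and set
\[
h_0=(t_0-\Phi(H_0))(t_0+\Phi(H_0))^{-1},\qquad K=H_0h_0^{-1}.
\]
Then $H_0$ solves (\ref{eq}) with $t=t_0$. Let $c$ be the infimum of the $t>0$ for which (\ref{eq}) is solvable. Every solution has $|\Phi(H)|_H<t\sqrt r$, so the theorem follows once $c=0$.

Assume that $c>0$, and take solutions $H_j=Kh_j$ with $t_j\to c$.

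\medskip

{\bf Claim.} {\it On a semi-stable Higgs bundle, if $Kh_j$ solves (\ref{eq}) with $t=t_j\to c>0$, then the $h_j$ are uniformly bounded above.}

\medskip

The dual Higgs bundle $(E^*,-\theta^T)$ is also semi-stable, as one sees by taking annihilators of saturated invariant sub-sheaves. Passing to the dual metrics replaces $\Phi(H)$ by $-\Phi(H)^T$ and $h$ by $(h^{-1})^T$, which preserves (\ref{eq}). So the Claim bounds both $h_j$ and $h_j^{-1}$. By Lemma 4 there is a solution with $t=c$, and by Lemma 3 there is one with $t<c$. This contradiction proves Theorem 1, granted the Claim.

\medskip

{\bf Proof of the Claim.} Suppose that $m_j=\max_M\tr h_j\to\infty$ along a subsequence. We pass to further subsequences without comment.

\medskip

{\it Step 1. A destabilizing projection.} Put $w_j=h_j/m_j$, so that $0<w_j\le1$. By (\ref{bounds}) and Rellich's theorem, $(1+w_j)^{-1}$ converges almost everywhere. Hence $w_j\to w\ge0$ almost everywhere, and $\int_M\tr w>0$ by the second bound in (\ref{bounds}). Let
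\[
P=\lim_{N\to\infty}(1+Nw)^{-1}
\]
be the orthogonal projection onto $\ker w$. By dominated convergence we can choose $N_j\to\infty$ so slowly that
\[
\tau_j:=N_j/m_j\to0,\qquad q_j:=(1+\tau_jh_j)^{-1}=(1+N_jw_j)^{-1}\to P\ \text{ in }L^2 .
\]
Define $p_j$ and $Y_j$ as in Lemma 2. By (\ref{bounds}) we may assume that $q_j\to P$ almost everywhere and weakly in $L^2_1$, and that $Y_j\to Y$ weakly in $L^2$. The identity $D''q_j=q_j^{1/2}Y_j\,p_j^{1/2}$ becomes $D''P=PY(1-P)$ in the limit. Therefore
\begin{equation}\label{hol}
(1-P)D''P=0,\qquad \|D''P\|_{L^2}\le\liminf\|Y_j\|_{L^2}.
\end{equation}
The $L^2_1$ function $\tr P$ takes integer values, so it is a constant $s$. We have $s<r$ because $w\ne0$.

By (\ref{eq}), $p_j\Phi(H_j)=-t_jp_j+2t_jp_j(1+h_j)^{-1}$, and $0\le p_j(1+h_j)^{-1}\le\tau_j$. So $\int_M\tr(p_j\Phi(H_j))\to-c(r-s)V$. Now (\ref{key}), (\ref{hol}) and $\int_M\tr\Phi(K)=0$ give
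\begin{equation}\label{deg}
\delta:=\int_M\tr(P\Phi(K))-\|D''P\|_{L^2}^2\ \ge\ c(r-s)V>0 .
\end{equation}
In particular $s>0$. It remains to show that $P$ comes from a sub-sheaf as in (C).

\medskip

{\it Step 2. The first Chern form of $P$ is closed.} Let $\rho:\Gr\to M$ be the Grassmann bundle of $s$-planes in $E$, embedded in $\End(E)$ by orthogonal projections. Then $P$ defines an $L^2_1$ section $f=\operatorname{Im}P$ of $\Gr$. The $(1,0)$-part of $(1-P)D''P=0$ says that the planes $f(x)$ are $\theta$-invariant. The $(0,1)$-part says that $df$ is complex linear almost everywhere. Neither condition involves a metric. So for every smooth metric $H$, the $H$-orthogonal projection $P_H\in L^2_1$ onto $f$ satisfies
\begin{equation}\label{holH}
(1-P_H)D''P_H=0 .
\end{equation}
For every smooth $1$-form $\alpha$ on $\Gr$ we have, as currents,
\begin{equation}\label{pull}
d(f^*\alpha)=f^*d\alpha .
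\end{equation}
Indeed, $\alpha$ is a finite sum of forms $\chi_1d\chi_2$, and the formula $d(u\,dv)=du\wedge dv$ extends by approximation to $u,v\in L^2_1$.

Let $U\subset\rho^*E$ be the tautological bundle. Project $\rho^*\nabla_H$ onto $U$, orthogonally for $H$, and let $\Omega_H$ be $\ii$ times the trace of the curvature of this connection. It is a smooth form representing $2\pi c_1(U)$. By the Gauss-Codazzi formula on $\Gr$ and the chain rule, its pull-back is the $L^1$ form
\[
T_H:=f^*\Omega_H=\ii\tr\bigl(P_HF_{H,\theta}+P_H\nabla_HP_H\wedge\nabla_HP_H\bigr).
\]
By (\ref{pull}), $T_H-T_K$ is exact. Hence neither $dT_H$ nor $\int_M\Lambda_\omega T_H$ depends on $H$. By (\ref{holH}), the quadratic term inside the trace equals $D''P_H\wedge D'_HP_H$, so
\[
\Lambda_\omega T_H=\lambda s+\tr(P_H\Phi(H))-|D''P_H|_H^2 .
\]
Thus the number $\delta$ in (\ref{deg}) can be computed with any metric in place of $K$.

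We compute it with $H_j$. Write $P_j$, $\nabla_j$, $F_j$ for $P_{H_j}$, $\nabla_{H_j}$, $F_{H_j,\theta}$, and $\|\cdot\|_j$ for the $L^2$ norm defined by $H_j$. Since $\int_M\tr\Phi(H_j)=0$ and $\Phi(H_j)\ge-t_j$, (\ref{deg}) gives
\begin{equation}\label{par}
\tfrac12\|\nabla_jP_j\|_j^2=-\int_M\tr\bigl((1-P_j)\Phi(H_j)\bigr)-\delta
\le(t_j-c)(r-s)V\to0 .
\end{equation}

We deduce that $dT_K=0$. This is trivial if $n=1$. If $n\ge2$, the number
\[
\|F_j\|_j^2-\|\Lambda_\omega F_j\|_j^2=\int_M\tr(F_j\wedge F_j)\wedge\frac{\omega^{n-2}}{(n-2)!}
\]
is independent of $j$ by Chern-Weil theory, so $\|F_j\|_j$ is bounded. By the Bianchi identity,
\[
dT_K=dT_{H_j}=\ii\tr(\nabla_jP_j\wedge F_j)+\ii\,d\tr(P_j\nabla_jP_j\wedge\nabla_jP_j).
\]
The two traces have $L^1$ norms at most $C\|\nabla_jP_j\|_j\|F_j\|_j$ and $C\|\nabla_jP_j\|_j^2$, where $C=C(n,r)$. Both tend to zero by (\ref{par}). Hence $dT_K=0$.

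\medskip

{\it Step 3. The sub-sheaf.} Trivialize $E$ holomorphically over a coordinate ball $B$, and let $\xi=[\xi_0:\xi_1:\cdots]$ be the Pl\"ucker coordinates on $\Gr|_B$. The form $\ii\partial\db\log|\xi|^2$ is cohomologous to $-\Omega_K$ there, so its pull-back by $f$ is closed, by (\ref{pull}) and Step 2. The pull-back is also a positive $(1,1)$-current, since $df$ is complex linear. It therefore equals $\ii\partial\db\varphi$ with $\varphi$ plurisubharmonic. After shrinking $B$ and subtracting a constant, $\varphi\le0$.

Number the coordinates so that $a=(|\xi_0|^2/|\xi|^2)\circ f$ is not almost everywhere zero. For $\eta>0$, apply (\ref{pull}) to $\alpha=\db\log(|\xi_0|^2/|\xi|^2+\eta)$. This gives
\[
\ii\partial\db\bigl(\varphi+\log(a+\eta)\bigr)
=f^*\bigl(\ii\partial\db\log(|\xi_0|^2+\eta|\xi|^2)\bigr)\ge0 .
\]
Letting $\eta$ decrease to $0$, we see that $\varphi+\log a$ agrees almost everywhere with a plurisubharmonic function $\psi\not\equiv-\infty$. In particular $a\ge e^\psi>0$ almost everywhere. By (B), applied to $5\psi$, there is a holomorphic function $u\not\equiv0$ with $ua^{-5/2}\in L^2(B)$.

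Fix $k$ and put $\zeta=(\xi_k/\xi_0)\circ f$, so that $|\zeta|\le a^{-1/2}$. The function
\[
\zeta_\eta=\frac{a\,\zeta}{a+\eta}=\frac{\xi_k\bar\xi_0}{|\xi_0|^2+\eta|\xi|^2}\circ f
\]
lies in $L^2_1$, and $u\zeta_\eta\to u\zeta$ in $L^1$ as $\eta\to0$. By the chain rule and the complex linearity of $df$,
\[
|\db(u\zeta_\eta)|=\frac{\eta\,|u\zeta|\,|\db a|}{(a+\eta)^2}\le\eta\,|u|a^{-5/2}\,|\db a| .
\]
This tends to zero in $L^1$, because $\db a\in L^2$. So $u\zeta$ is holomorphic.

As $k$ varies, the functions $u\zeta$ are the components of a holomorphic section $\sigma\not\equiv0$ of $\bigwedge^sE|_B$, which spans $\bigwedge^sf(x)$ for almost every $x$. Let $\mathcal S$ be the sheaf on $M$ of holomorphic sections $v$ of $E$ with $Pv=v$ almost everywhere. It is $\theta$-invariant, and over $B$ it is the kernel of $v\mapsto\sigma\wedge v$. Hence $\mathcal S$ is coherent and saturated of rank $s$, and $P$ is almost everywhere the orthogonal projection onto it. By (C) and (\ref{deg}), $\mu(\mathcal S)>\mu(E)$, which semi-stability forbids. \hfill$\Box$

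\end{document}
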